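\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\APerf}{\mathsf{APerf}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\QC}{\mathsf{QC}}
\newcommand{\Rings}{\mathsf{Rng}}
\newcommand{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\title{Adelic Descent via Residue Fields}
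\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Groechenig identifies perfect complexes on a Noetherian scheme $X$ with cartesian perfect complexes over Beilinson's co-simplicial ring of ad\`eles $\Ab_X^{\bullet}$. We give a short proof. Over an affine scheme the ad\`eles are flat, and their recursive definition shows that they become split after tensoring with any residue field. An elementary d\'evissage shows that these two properties imply descent. The argument needs no bound on the Krull dimension, and it establishes descent for all unbounded quasi-coherent complexes. The perfect case follows by passing to dualisable objects.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth, connected, projective curve, with function field $F$, ring of ad\`eles $\Ab$, and subring of integral ad\`eles $\mathbb{O}$. A vector bundle on $X$ can be trivialised at the generic point, and on the formal neighbourhood of each closed point. Comparing these trivialisations gives an invertible adelic matrix, from which the bundle can be recovered.

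\begin{theorem}[Weil]
The groupoid of rank $n$ vector bundles on the curve $X$ is equivalent to $[\GL_n(F)\backslash \GL_n(\Ab)/\GL_n(\mathbb{O})]$.
\end{theorem}

For a general Noetherian scheme, the role of these three rings is played by Beilinson's co-simplicial ring $\Ab_X^{\bullet}$ \cite{Bei,Hub}. The corresponding generalisation of Weil's theorem is part (a) below, which is the main result of Groechenig's article \cite[Theorem 3.1]{Gro}. We write $\QC$ for the unbounded derived $\infty$-category of quasi-coherent complexes on a scheme, or of modules over a ring, and $|\cdot|$ for the limit of a co-simplicial diagram.

\begin{theorem}[Adelic Descent]\label{thm:main}
If $X$ is a Noetherian scheme, then pullback along the canonical augmentation $\Spec \Ab_X^{\bullet}\to X$ induces equivalences of symmetric monoidal $\infty$-categories
\begin{itemize}
\item[(a)] $\Perf(X)_{\otimes}\simeq |\Perf(\Ab_X^{\bullet})_{\otimes}|$,
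\item[(b)] $\QC(X)_{\otimes}\simeq |\QC(\Ab_X^{\bullet})_{\otimes}|$.
\end{itemize}
\end{theorem}

The purpose of this article is to give a simpler proof of (a), by proving (b) first. The assertion is Zariski-local, and for affine schemes it is an instance of the following criterion. The word \emph{split} refers to the existence of extra co-degeneracies (Definition \ref{defi:split}).

\begin{theorem}\label{thm:criterion}
Let $R$ be a Noetherian ring, and $B^{\bullet}$ a co-simplicial $R$-algebra. Assume that every $B^n$ is flat over $R$, and that for every prime $\p$, with residue field $k(\p)$, the augmented co-simplicial ring $k(\p)\to k(\p)\otimes_R B^{\bullet}$ is split. Then
$$\Phi=-\otimes_R B^{\bullet}\colon \QC(R)\to|\QC(B^{\bullet})|$$
is a symmetric monoidal equivalence, and it restricts to an equivalence $\Perf(R)\simeq|\Perf(B^{\bullet})|$.
\end{theorem}

The main point is that every descent datum $M^{\bullet}$ is effective. Once $\Phi$ is known to be fully faithful, its essential image is closed under colimits and fibres. The image contains $k(\p)\otimes_R M^{\bullet}$, because descent along a split co-simplicial ring is automatic. Since $R$ can be built from its residue fields, the image also contains $R\otimes_R M^{\bullet}=M^{\bullet}$. The intermediate objects are usually not perfect, which is why (b) is the easier statement to prove.

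The proof in \cite{Gro} proceeds by showing that the right adjoint of adelic realisation is conservative on perfect descent data, and sends them to perfect complexes. It uses Beilinson's resolution theorem, a theory of l\^ache sheaves of algebras, Bhatt's results on perfect complexes over infinite products \cite{Bha}, the excision and extension theorems of Thomason--Trobaugh \cite{TT}, and a spreading-out argument. None of these is needed here. Apart from standard facts on derived $\infty$-categories, listed in Appendix \ref{app}, we import only the construction of the ad\`eles, including the exactness of the functors defining them.

Other approaches are known under finiteness hypotheses. Balchin--Greenlees \cite[Section 9]{BG} recover a tensor-triangulated category with finite-dimensional Noetherian spectrum from a cube of adelic module categories, using a filtration by dimension. Brav--Konovalov \cite{BK} prove a cubical descent theorem for solid quasi-coherent sheaves on schemes of finite type over $\mathbb{Z}$. Both allow unbounded complexes, and so they are precursors of (b). We are not aware of a proof of (b) for arbitrary Noetherian schemes in the literature; in \cite[\S 3.1.3]{Gro} it was expected to fail (see Remark \ref{rmk:products}). The related problem of adelic descent for localising invariants is treated by Kim \cite{Kim} and Konovalov \cite{Kon}.

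The ingredients of our argument have well-known sources. The idea of contracting the ad\`eles onto a generic point is used in \cite[\S 3.1.5]{Gro}, where an explicit homotopy is constructed. Lemma \ref{lemma:split} is a version of this for residue fields, obtained from the d\'ecalage construction \cite{Ill}. The d\'evissage of Lemma \ref{lemma:devissage} is an elementary form of Neeman's result that the residue fields generate the derived category of a Noetherian ring \cite{Nee}. Lemma \ref{lemma:unit} reproves the affine case of Beilinson's resolution theorem \cite[Theorem 4.1.1]{Hub}, and we claim no novelty for this step, or for deducing full faithfulness from it. The simplification comes from applying the d\'evissage to the descent datum itself.

\section{Background on Beilinson--Parshin ad\`eles}

All rings are commutative, and $X$ is a Noetherian scheme. We write $\Delta_+$ for the simplex category $\Delta$ with the empty ordered set $[-1]$ adjoined. For $f\colon[m]\to[n]$ in $\Delta_+$, we let $f^+\colon[m+1]\to[n+1]$ be the extension of $f$ with $f^+(m+1)=n+1$.

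\subsection{The recursive construction}

This subsection reviews the construction in \cite{Bei} and \cite[Section 2]{Hub}; see also \cite[\S 3.2]{Osi}. We order chains as in \cite{Gro}, which is opposite to the convention of \cite{Hub,Osi}.

Write $x\leq y$ if $x\in\overline{\{y\}}$, and let $|X|_n$ be the set of chains $(x_0\leq\dots\leq x_n)$ of points of $X$. The set $|X|_{-1}$ consists of the empty chain. For $T\subset|X|_n$ and $x\in X$, put ${}_xT=\{\sigma\in|X|_{n-1}\mid(\sigma,x)\in T\}$. For a quasi-coherent sheaf $\F$ and $r\geq1$, let $\F_{x,r}$ be the direct image of $\F_x/\mathfrak{m}_x^r\F_x$ along $\Spec\Oo_x\to X$. It is quasi-coherent and vanishes outside $\overline{\{x\}}$.

\begin{definition}\label{defi:adeles}
Put $\Ab_{X,|X|_{-1}}(\F)=\Gamma(X,\F)$ and $\Ab_{X,\emptyset}(\F)=0$. For $n\geq0$ and $T\subset|X|_n$, let $\Ab_{X,T}(-)$ be the functor from quasi-coherent sheaves to abelian groups which commutes with filtered colimits, and is given on coherent sheaves by
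$$\Ab_{X,T}(\F)=\prod_{x\in X}\varprojlim_r\Ab_{X,{}_xT}(\F_{x,r}).$$
We abbreviate $\Ab_{X,|X|_n}(\F)$ to $\Ab_X^n(\F)$, and omit $\F$ from the notation if $\F=\Oo_X$.
\end{definition}

The following properties are established in the course of the construction \cite[Section 2]{Hub}.

\begin{proposition}[Beilinson, Huber]\label{prop:huber}
\leavevmode
\begin{itemize}
\item[(a)] For $n\geq0$ and $T\subset|X|_n$, the functor $\Ab_{X,T}(-)$ is exact.
\item[(b)] For disjoint $T,T'\subset|X|_n$, we have $\Ab_{X,T\sqcup T'}(\F)=\Ab_{X,T}(\F)\times\Ab_{X,T'}(\F)$.
\item[(c)] The groups $\Ab_X^n(\F)$, $n\geq-1$, form an augmented co-simplicial group, naturally in $\F$.
\end{itemize}
If $\F$ is a sheaf of algebras, then the products in Definition \ref{defi:adeles} and in (b) are products of rings, and the structure maps in (c) are ring homomorphisms.
\end{proposition}

It is convenient to remove the subsets ${}_xT$ from the recursion. Let $n\geq 0$, let $T\subset|X|_n$ consist of the chains whose last point is not in $\overline{\{x\}}$, and let $\Gg$ be a quasi-coherent sheaf vanishing outside $\overline{\{x\}}$. Then $\Ab_{X,T}(\Gg)=0$. Indeed, we may assume that $\Gg$ is coherent, and for each $y\in X$ either $\Gg_y=0$ or ${}_yT=\emptyset$. The complement of $T$ is ${}_x|X|_{n+1}$. Hence (b) gives, for coherent $\F$,
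\begin{equation}\label{eqn:recursion}
\Ab_X^{n+1}(\F)=\prod_{x\in X}\varprojlim_r\Ab_X^n(\F_{x,r}).
\end{equation}
This also holds for $n=-1$, by definition.

The structure maps in (c) are defined by the same recursion. The last co-face $\Ab_X^n(\F)\to\Ab_X^{n+1}(\F)$ is induced by the maps $\F\to\F_{x,r}$. The last co-degeneracy is the projection to the factor indexed by the chains whose last two points agree. Every other co-face or co-degeneracy does not involve the last point of a chain, and is obtained factor by factor from the corresponding map one degree lower. Thus, for every $f\colon[m]\to[n]$ in $\Delta_+$, we have
\begin{equation}\label{eqn:maps}
(f^+)_*=\prod_{x\in X}\varprojlim_r\Big(f_*\colon\Ab_X^m(\F_{x,r})\to\Ab_X^n(\F_{x,r})\Big)
\end{equation}
with respect to \eqref{eqn:recursion}.

Finally, the construction is local. If $U\subset X$ is open, $n\geq0$ and $T\subset|U|_n$, then $\Ab_{X,T}(\F)=\Ab_{U,T}(\F|_U)$. This follows by induction on $n$, since only points of $U$ contribute to the product in Definition \ref{defi:adeles}. In particular $\Ab_U^n$ is a direct factor of $\Ab_X^n$. The projections form the restriction map of co-simplicial rings $\Ab_X^{\bullet}\to\Ab_U^{\bullet}$, which is compatible with the augmentations.

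\subsection{Flatness and split fibres}

We now check that the ad\`eles of an affine scheme satisfy the two hypotheses of Theorem \ref{thm:criterion}.

\begin{lemma}\label{lemma:flat}
Let $X=\Spec R$. For every $R$-module $N$, the natural map $N\otimes_R\Ab_X^{\bullet}\to\Ab_X^{\bullet}(N)$ is an isomorphism. Each $\Ab_X^n$ is flat over $R$.
\end{lemma}

\begin{proof}
In each degree both sides are right exact in $N$, commute with direct sums, and agree for $N=R$. So they agree for all $N$. Flatness now follows from Proposition \ref{prop:huber}(a).
\end{proof}

\begin{definition}\label{defi:split}
Let $\Delta_{\top}\subset\Delta$ be the subcategory with the same objects, whose morphisms are the maps preserving the largest element. An augmented co-simplicial object $\Delta_+\to\C$ is \emph{split} if it factors, up to isomorphism, through the functor
$$(-)^+\colon\Delta_+\to\Delta_{\top},\qquad[n]\mapsto[n+1],\quad f\mapsto f^+.$$
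\end{definition}

\begin{lemma}\label{lemma:split}
Let $X=\Spec R$, and let $k=k(\p)$ be the residue field at a prime $\p$. Then the augmented co-simplicial ring $k\to k\otimes_R\Ab_X^{\bullet}$ is split.
\end{lemma}

\begin{proof}
Consider the co-simplicial ring $C^{\bullet}=\Ab_X^{\bullet}(R/\p)$. We have $(R/\p)_{\p,r}=k$ for all $r\geq 1$. So for every $n\geq-1$, the factor of $C^{n+1}$ indexed by $x=\p$ in \eqref{eqn:recursion} is $\Ab_X^n(k)$. Let $e_{n+1}\in C^{n+1}$ be the idempotent defining this factor.

The object $[0]$ is initial in $\Delta_{\top}$. The unique map $[0]\to[n+1]$ in $\Delta_{\top}$ is $f^+$ for $f\colon[-1]\to[n]$, so it sends $e_0$ to $e_{n+1}$ by \eqref{eqn:maps}. It follows that every map $[i]\to[j]$ in $\Delta_{\top}$ sends $e_i$ to $e_j$. Therefore $[j]\mapsto e_jC^j$ is a functor $\Delta_{\top}\to\Rings$. By \eqref{eqn:maps}, its composition with $(-)^+$ is the augmented co-simplicial ring $k\to\Ab_X^{\bullet}(k)$, and $\Ab_X^{\bullet}(k)=k\otimes_R\Ab_X^{\bullet}$ by Lemma \ref{lemma:flat}.
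\end{proof}

\section{Descent for flat co-simplicial algebras}

This section contains the proof of Theorem \ref{thm:criterion}. We fix $R$ and $B^{\bullet}$ as in its statement. An $R$-module is an ordinary module, viewed in degree $0$. All tensor products are derived. By flatness, this makes no difference to $N\otimes_RB^n$ when $N$ is an $R$-module.

As usual, we identify $|\QC(B^{\bullet})|$ with the $\infty$-category of \emph{cartesian} $B^{\bullet}$-modules. These are the $B^{\bullet}$-module objects $M^{\bullet}$ of $\mathsf{Fun}(\Delta,\QC(R))$ such that $M^m\otimes_{B^m}B^n\to M^n$ is an equivalence for every $[m]\to[n]$. Colimits and tensor products of cartesian modules are computed levelwise (Proposition \ref{prop:limits}). The functor $\Phi$ is symmetric monoidal and preserves colimits.

\subsection{D\'evissage to residue fields}

\begin{lemma}\label{lemma:devissage}
Let $\Sc$ be a class of $R$-modules which contains $0$ and all $k(\p)$, and is closed under filtered colimits. Assume that whenever two terms of a short exact sequence belong to $\Sc$, so does the third. Then $\Sc$ contains every $R$-module.
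\end{lemma}

\begin{proof}
Every module is a filtered union of finite iterated extensions of its cyclic subquotients. So a module belongs to $\Sc$ as soon as its cyclic subquotients do, and it suffices to show that $R/I\in\Sc$ for all ideals $I$. If this fails, choose $I$ maximal with $R/I\notin\Sc$. Then $I\neq R$. If $a,b\notin I$ and $ab\in I$, the exact sequence
$$0\to R/(I:a)\xrightarrow{a}R/I\to R/(I+aR)\to0$$
has outer terms in $\Sc$, which is impossible. So $I=\p$ is prime. The cokernel of $R/\p\hookrightarrow k(\p)$ is a torsion $R/\p$-module. Its cyclic subquotients have the form $R/J$ with $J\supsetneq\p$, so it belongs to $\Sc$. Since $k(\p)\in\Sc$, we obtain $R/\p\in\Sc$, a contradiction.
\end{proof}

\subsection{Full faithfulness}

\begin{lemma}\label{lemma:unit}
For every $N\in\QC(R)$, the map $N\to|N\otimes_RB^{\bullet}|$ is an equivalence. Consequently $\Phi$ is fully faithful.
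\end{lemma}

\begin{proof}
Let $Q(N)$ be the fibre of this map. It is an exact functor of $N$. If $N$ is a module, then $Q(N)$ is represented by the complex
$$N\to N\otimes_RB^0\to N\otimes_RB^1\to\cdots,$$
whose differentials are the alternating sums of the co-faces. Hence the class of modules killed by $Q$ is closed under filtered colimits. It contains each $k(\p)$, because split diagrams are limit diagrams (Lemma \ref{lemma:absolute}). By Lemma \ref{lemma:devissage}, $Q$ kills all modules, and therefore all bounded complexes.

Since the $B^n$ are flat and $\QC(R)^{\geq a}$ is closed under limits, $Q$ preserves $\QC(R)^{\geq a}$. If $N$ is bounded below, then $Q(N)\simeq Q(\tau^{\geq a}N)\in\QC(R)^{\geq a}$ for every $a$, and so $Q(N)=0$. For arbitrary $N$ we have $N\simeq\varprojlim_a\tau^{\geq-a}N$, and by flatness also $N\otimes_RB^n\simeq\varprojlim_a\big((\tau^{\geq-a}N)\otimes_RB^n\big)$. As limits commute with each other, $Q(N)\simeq\varprojlim_aQ(\tau^{\geq-a}N)=0$.

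Finally, for $N',N\in\QC(R)$ we obtain
$$\Map(\Phi N',\Phi N)\simeq\lim_{[n]\in\Delta}\Map_{B^n}(N'\otimes_RB^n,N\otimes_RB^n)\simeq\Map_R(N',|N\otimes_RB^{\bullet}|)\simeq\Map_R(N',N),$$
and this equivalence is inverse to the map induced by $\Phi$.
\end{proof}

\subsection{Effectivity}

\begin{lemma}\label{lemma:effective}
The functor $\Phi$ is essentially surjective.
\end{lemma}

\begin{proof}
Since $\Phi$ is fully faithful, exact and colimit-preserving, its essential image $\E$ is a stable subcategory closed under colimits. Fix a cartesian $B^{\bullet}$-module $M^{\bullet}$, and let $\Sc$ be the class of $R$-modules $N$ for which the cartesian module $N\otimes_RM^{\bullet}$ belongs to $\E$. The functor $N\mapsto N\otimes_RM^{\bullet}$ preserves filtered colimits, and sends short exact sequences to cofibre sequences. So $\Sc$ has the closure properties of Lemma \ref{lemma:devissage}.

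Let $k=k(\p)$, and $B_k^{\bullet}=k\otimes_RB^{\bullet}$. As $k\to B_k^{\bullet}$ is split, so is $\QC(k)\to\QC(B_k^{\bullet})$. By Lemma \ref{lemma:absolute}, the functor $\QC(k)\to|\QC(B_k^{\bullet})|$ is an equivalence. Now $k\otimes_RM^{\bullet}\simeq B_k^{\bullet}\otimes_{B^{\bullet}}M^{\bullet}$ is a cartesian $B_k^{\bullet}$-module. Hence there exist $V\in\QC(k)$ and an equivalence of $B_k^{\bullet}$-modules
$$k\otimes_RM^{\bullet}\simeq V\otimes_kB_k^{\bullet}\simeq V\otimes_RB^{\bullet}.$$
Restricting scalars to $B^{\bullet}$, we find that $k\otimes_RM^{\bullet}\simeq\Phi(V)$, where $V$ is viewed as an object of $\QC(R)$. Thus $k\in\Sc$.

By Lemma \ref{lemma:devissage} we have $R\in\Sc$, that is, $M^{\bullet}\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemmas \ref{lemma:unit} and \ref{lemma:effective}, the symmetric monoidal functor $\Phi$ is an equivalence. It therefore restricts to an equivalence on dualisable objects. The dualisable objects of the source form $\Perf(R)$, and those of the target form $|\Perf(B^{\bullet})|$, by Propositions \ref{prop:limits}(c) and \ref{prop:standard}(a).
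\end{proof}

\section{Adelic descent for Noetherian schemes}

It remains to glue. This is straightforward, because an open cover of $X$ induces a cover of $\Spec\Ab_X^n$ by open and closed subschemes.

\subsection{The augmentation}

For $U\subset X$ open and $n\geq0$, put $Y_n(U)=\Spec\Ab_U^n$. Since $\Ab_U^n$ is a direct factor of $\Ab_X^n$, this is an open and closed subscheme of $Y_n(X)$.

\begin{lemma}\label{lemma:cover}
For open subsets $U,V\subset X$ we have
$$Y_n(U\cup V)=Y_n(U)\cup Y_n(V),\qquad Y_n(U\cap V)=Y_n(U)\cap Y_n(V).$$
There is a unique augmentation $p\colon Y_{\bullet}(X)\to X$ which for each affine open $U$ restricts to the map $Y_{\bullet}(U)\to U$ given by $\Gamma(U,\Oo_U)\to\Ab_U^{\bullet}$. It sends $Y_{\bullet}(U)$ to $U$ for every open $U$.
\end{lemma}

\begin{proof}
A chain lies in an open subset if and only if its first point $x_0$ does. Hence $|U\cup V|_n$ is the disjoint union of $|U\cap V|_n$, $T=|U|_n\setminus|V|_n$, and $T'=|V|_n\setminus|U|_n$. Proposition \ref{prop:huber}(b) gives
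$$\Ab_{U\cup V}^n=\Ab_{U\cap V}^n\times\Ab_{X,T}\times\Ab_{X,T'},\qquad\Ab_U^n=\Ab_{U\cap V}^n\times\Ab_{X,T},\qquad\Ab_V^n=\Ab_{U\cap V}^n\times\Ab_{X,T'},$$
which proves the two equalities. Every open $U\subset X$ is quasi-compact, so $Y_n(U)$ is covered by the $Y_n(W)$ with $W\subset U$ affine open. The maps $Y_{\bullet}(W)\to W\subset X$ are compatible with inclusions of affine open subsets. They therefore agree on the overlaps $Y_{\bullet}(W\cap W')$, and glue to an augmentation with the stated properties.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\C$ stand for either $\Perf$ or $\QC$. Pullback along $p$ gives symmetric monoidal functors
$$p_U^*\colon\C(U)\to|\C(Y_{\bullet}(U))|=|\C(\Ab_U^{\bullet})|,$$
natural in the open subset $U\subset X$. Call $U$ \emph{good} if $p_U^*$ is an equivalence. Affine open subsets are good, by Theorem \ref{thm:criterion} and Lemmas \ref{lemma:flat} and \ref{lemma:split}.

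By Zariski descent and Lemma \ref{lemma:cover}, we have
$$\C(U\cup V)\simeq\C(U)\times_{\C(U\cap V)}\C(V),\qquad\C(\Ab_{U\cup V}^n)\simeq\C(\Ab_U^n)\times_{\C(\Ab_{U\cap V}^n)}\C(\Ab_V^n).$$
Fibre products commute with the limit over $\Delta$. So if $U$, $V$ and $U\cap V$ are good, then $U\cup V$ is good.

Suppose that $W$ is a union of $m\geq2$ affine open subsets, and write $W=U\cup V$, with $V$ affine and $U$ the union of the other $m-1$. If $W$ is separated, then $U\cap V$ is also a union of $m-1$ affine open subsets. By induction on $m$, all separated open subsets are good. For general $W$ the intersection $U\cap V$ is separated, being open in $V$. A second induction on $m$ shows that all open subsets are good. In particular $X$ is good.
\end{proof}

\subsection{Complements}

The Tannakian applications in \cite[\S 3.2]{Gro} also use descent for almost perfect (that is, pseudo-coherent) complexes. This can be read off from part (b) of the theorem.

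\begin{corollary}
For a Noetherian scheme $X$, the functor $p^*$ induces a symmetric monoidal equivalence $\APerf(X)\simeq|\APerf(\Ab_X^{\bullet})|$. The same holds for connective almost perfect complexes, and for vector bundles.
\end{corollary}

\begin{proof}
The three properties are Zariski-local and preserved by pullback. By Theorem \ref{thm:main}(b), it suffices to show that they are detected by pullback along $Y_0(U)\to U$, for $U$ affine. This map is flat by Lemma \ref{lemma:flat}. It is surjective, because Lemma \ref{lemma:split} provides ring homomorphisms $k(\p)\otimes\Ab_U^0\to k(\p)$. Faithfully flat base change detects the vanishing of cohomology modules, pseudo-coherence \cite[Tag 068R]{Sta}, and finite projectivity \cite[Tag 03C4]{Sta}.
\end{proof}

\begin{rmk}
The functor in \cite{Gro} sends a perfect complex $M$ to $R\Gamma(X,M\otimes\mathsf{A}_X^{\bullet})$, where $\mathsf{A}_X^n$ is the flasque sheaf $U\mapsto\Ab_U^n$. It agrees with $p^*$. Indeed, $U\mapsto R\Gamma(U,M\otimes\mathsf{A}_X^n)$ and $U\mapsto R\Gamma(Y_n(U),p^*M)$ both satisfy Zariski descent, and for $U=\Spec R$ both are naturally equivalent to $R\Gamma(U,M)\otimes_R\Ab_U^n$.
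\end{rmk}

\begin{rmk}\label{rmk:products}
The reason given in \cite[\S 3.1.3]{Gro} for doubting Theorem \ref{thm:main}(b) is that a non-zero module over an infinite product, such as $\Ab_X^0=\prod_x\widehat{\Oo}_x$, may vanish after base change to each factor. Our argument uses the fibres $k(\p)\otimes_R\Ab_X^0$ in place of the factors, and these see more. For example, if $X=\Spec\mathbb{Z}$, the module $\prod_{\ell}\mathbb{Z}_{\ell}/\bigoplus_{\ell}\mathbb{Z}_{\ell}$ vanishes on each factor of $\Ab_X^0=\mathbb{Q}\times\prod_{\ell}\mathbb{Z}_{\ell}$. But it is a non-zero $\mathbb{Q}$-vector space, so it survives on the generic fibre $\mathbb{Q}\otimes\Ab_X^0$.
\end{rmk}

\appendix
\section{Facts about $\infty$-categories}\label{app}

Parts (a) and (b) of the first statement follow from \cite[Corollary 3.3.3.2, Proposition 5.5.3.13]{HTT} and \cite[Theorem 1.1.4.4]{HA}. The first of these references also yields the description of $|\QC(B^{\bullet})|$ by cartesian modules. Part (c) is \cite[Proposition 4.6.1.11]{HA}.

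\begin{proposition}\label{prop:limits}
Let $\C$ be the limit of a small diagram $(\C_i)$ of presentable stable symmetric monoidal $\infty$-categories and colimit-preserving symmetric monoidal functors.
\begin{itemize}
\item[(a)] For $M,N\in\C$ we have $\Map_{\C}(M,N)\simeq\lim_i\Map_{\C_i}(M_i,N_i)$.
\item[(b)] The $\infty$-category $\C$ is stable and presentable, and the projections $\C\to\C_i$ preserve colimits and tensor products.
\item[(c)] An object $M\in\C$ is dualisable if and only if every $M_i$ is dualisable.
\end{itemize}
\end{proposition}

We also use two standard properties of derived categories. For the first, see \cite[\S 7.2.4]{HA}. The second is Zariski descent, see \cite[Chapter 2]{SAG}.

\begin{proposition}\label{prop:standard}
\leavevmode
\begin{itemize}
\item[(a)] For a ring $B$, the dualisable objects of $\QC(B)$ are the perfect complexes.
\item[(b)] If a scheme $W$ is the union of open subschemes $U$ and $V$, then $\QC(W)\simeq\QC(U)\times_{\QC(U\cap V)}\QC(V)$, and likewise for $\Perf$.
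\end{itemize}
\end{proposition}

The last statement is dual to \cite[Lemma 6.1.3.16]{HTT}. We include the proof, to match the conventions of Definition \ref{defi:split}.

\begin{lemma}\label{lemma:absolute}
A split augmented co-simplicial object in any $\infty$-category $\C$ is a limit diagram.
\end{lemma}

\begin{proof}
Let $S\colon\Delta_{\top}\to\C$ be a functor. Since $[0]$ is initial in $\Delta_{\top}$, the limit of $S$ is $S([0])$. The functor $(-)^+\colon\Delta\to\Delta_{\top}$ is left adjoint to the inclusion. Each comma category $(-)^+/[n]$ therefore has a terminal object, and is weakly contractible. By the dual of \cite[Theorem 4.1.3.1]{HTT}, restriction along $(-)^+$ does not change limits. Hence the augmentation induces $S([0])\simeq\lim_{[n]\in\Delta}S([n+1])$.
\end{proof}

\section{Notation}

\begin{tabular}{p{2.2cm}p{12cm}}
$|X|_n$ & chains $x_0\leq\dots\leq x_n$ in $X$, where $x\leq y$ means $x\in\overline{\{y\}}$\\
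$\F_{x,r}$ & the quasi-coherent sheaf on $X$ obtained from $\F_x/\mathfrak{m}_x^r\F_x$\\
$\Ab_X^{\bullet}(\F)$ & ad\`eles with coefficients in $\F$ (Definition \ref{defi:adeles})\\
$Y_{\bullet}(U)$ & the simplicial affine scheme $\Spec\Ab_U^{\bullet}$\\
$\Delta_{\top}$ & the subcategory of $\Delta$ of maps preserving the largest element\\
$\Rings$ & the category of commutative unital rings\\
$\QC$, $\Perf$ & derived $\infty$-categories of all quasi-coherent, and of perfect, complexes\\
$\QC(R)^{\geq a}$, $\tau^{\geq a}$ & complexes with cohomology in degrees $\geq a$, and the truncation onto them\\
$|M^{\bullet}|$ & the limit of a co-simplicial object $M^{\bullet}$
\end{tabular}

\end{document}
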